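\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\rG}{\mathrm G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
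\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Petrov types D and N with $G_2$-symmetric twistor distribution]{Conformal structures of Petrov types D and N\\ with $G_2$-symmetric twistor distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Nurowski asked which 4D conformal structures have a twistor distribution with $\rG_2$-symmetry. We answer this locally, in the analytic category and with no assumption on conformal symmetries, when the self-dual Weyl tensor has Petrov type D or N. Every solution is a space of curves in the quadric $Q^5$. The curves are either conics subject to incidence conditions from an explicit list, or orbits of one-parameter subgroups whose generators form a special surface in $\bbP(\fg_2)$. The first construction also gives all solutions of types II and III without monodromy about the simple Weyl roots. In each algebraically special type there are solutions depending on arbitrary functions of two variables and having no conformal Killing field.
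\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When one sphere rolls on another without slipping or twisting, the allowed velocities form a rank two distribution on a 5-manifold. For radii in the ratio $1:3$, this is locally Cartan's flat $(2,3,5)$-distribution, whose symmetry algebra has type $\rG_2$ \cite{BM,Car}. An and Nurowski \cite{AN} placed the example in twistor theory. The bundle $\bbT$ of self-dual (SD) null planes of a 4D split-conformal structure $(M,[\mathsf g])$ carries a natural rank two {\sl twistor distribution} $\cD$. It is $(2,3,5)$ on the complement $\bbT^\circ$ of the roots of the SD Weyl quartic $\cW^+$. They asked: \emph{for which conformal structures is $\cD$ $\rG_2$-symmetric?}

This is an overdetermined system involving the 4-jet of $\cW^+$ \cite{BMN}. Known solutions include rolling surfaces and pp-waves \cite{AN}, and the dancing metric \cite{BLN}. The para-K\"ahler--Einstein case is treated in \cite{BMN}. Nurowski, Sagerschnig and The \cite{NST} found all solutions whose conformal symmetries act multiply-transitively on $\bbT^\circ$. With one exception (the model $\mathsf{M6N}$ of \cite{NST}), all of these have $\cW^+$ of Petrov type D (two double roots) or N (a quadruple root). We classify these two types with no symmetry hypothesis.

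We work locally and holomorphically, which covers real-analytic structures by complexification. Manifolds are connected, and Petrov types are those at a generic point. Let $\rG$ be the complex group of type $\rG_2$, with Lie algebra $\fg$. The flat distribution $\cD$ lives on the quadric $Q\subset\bbP^6$; put $\cH=[\cD,\cD]$. Call a curve in $Q$ {\sl regular} if it is tangent to $\cH$ and nowhere tangent to $\cD$. A {\sl congruence} is a foliation of an open subset of $Q$ by regular curves. If a twistor distribution is $\rG_2$-symmetric, its developing map sends the twistor fibres to the leaves of a congruence, and $M$ is the local leaf space.

Two kinds of congruences occur. They are defined precisely in Section \ref{S:two}.
\begin{itemize}
\item An {\sl incidence congruence} consists of conics, selected from a $\rG$-invariant 8-parameter family by incidence conditions of total order four. The typical condition, $\mathsf A_k$, prescribes contact with a fixed Legendrian surface in the contact 5-manifold of $\rG$.
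\item An {\sl orbit congruence} consists of orbits of subgroups $\exp(tR)$. Here $[R]$ ranges over a surface in $\bbP(\fg)$ whose affine tangent spaces $\ft_R$ are preserved by $\ad R$, with trace zero.
\end{itemize}

\begin{theorem}\label{T:main}
Let $(M,[\mathsf g])$ be a holomorphic 4D conformal structure.
\begin{enumerate}
\item If $\cW^+$ has type D or N, then $\cD$ is $\rG_2$-symmetric if and only if, near a generic point, $M$ is the leaf space of an incidence congruence or of an orbit congruence.
\item If $\cW^+$ has type II or III, then $\cD$ is $\rG_2$-symmetric, with developing map single-valued about the simple roots, if and only if, near a generic point, $M$ is the leaf space of an incidence congruence.
\end{enumerate}
Every congruence of either kind induces a conformal structure on its leaf space, with Petrov type as in Table \ref{F:main}.
\end{theorem}

\begin{table}[h]
\[
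\begin{array}{|c|l|l|}\hline
\mbox{Type of }\cW^+&\mbox{Incidence conditions}&\mbox{Orbit congruences}\\ \hline\hline
\mathrm D&\mbox{two, each }\mathsf A_2\mbox{ or }\mathsf B_2&\ad R|_{\ft_R}\mbox{ not nilpotent}\\ \hline
\mathrm N&\mbox{one of }\mathsf A_4,\ \mathsf B_4,\ \mathsf C_4,\ \mathsf C_4'&\ad R|_{\ft_R}\mbox{ nilpotent}\\ \hline
\mathrm{II}&\mathsf A_1,\ \mathsf A_1,\mbox{ and one of }\mathsf A_2,\ \mathsf B_2&\\ \hline
\mathrm{III}&\mathsf A_1\mbox{ and one of }\mathsf A_3,\ \mathsf B_3,\ \mathsf C_3&\\ \hline
\end{array}
\]
\caption{The congruences of Theorem \ref{T:main}}\label{F:main}
\end{table}

\begin{cor}\label{C:gen}
In each of the types II, D, III, N, there are conformal structures with $\rG_2$-symmetric twistor distribution that depend on arbitrary functions of two variables and have no conformal Killing field. They also exist in real split signature.
\end{cor}

In type D, all the surfaces in $\bbP(\fg)$ are obtained from pairs of curves by the factorization that solves the Toda equations (Proposition \ref{P:Toda}). In type N we describe them only by their first-order defining condition. We do not treat type I, nor types II and III with monodromy about a simple root.

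The proof compares two projective structures on a twistor fibre, one from $M$ and one from $Q$. Their difference is a binary quartic $\mu$. The main step shows that $\mu$ vanishes at each multiple root of $\cW^+$ to at least the multiplicity of that root. The case $\mu=0$ then gives the conics, and the case $\mu\ne0$ gives the orbits.

\section{Geometric structures}

\subsection{The flat model}

Let $S=\bbC^2$, with $\ip{u,v}=u^1v^2-u^2v^1$. Define $u\odot v\in\fsl(S)$ by $(u\odot v)z=\ip{u,z}v+\ip{v,z}u$. The square of an element of $\fsl(S)$ is regarded as a scalar. We use the decomposition $\fg=\fsl(S)\oplus\fsl_2\oplus(S\otimes S^3\bbC^2)$. Realize the last two summands as quadratics $V(y)$ and $S$-valued cubics $X(y)$. Then $[V_1,V_2]=V_1V_2'-V_2V_1'$, $[V,X]=VX'-\frac32V'X$, and
\begin{align*}
[X,Y]={}&-\tfrac38(X\odot Y'''-X'\odot Y''+X''\odot Y'-X'''\odot Y)\\
&-\tfrac14(3\ip{X,Y''}-4\ip{X',Y'}+3\ip{X'',Y}).
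\end{align*}
The ratio of the two constants is fixed by the Jacobi identity for $u,\,uy,\,vy^2$.

Write the Maurer--Cartan form as
\[
\omega=\Gamma+(v_0+v_1y+\tfrac12v_2y^2)+(x_0+x_1y+\tfrac12x_2y^2+\tfrac16x_3y^3).
\]
In the grading defining $Q$, the forms $x_0,v_0,x_1,(\Gamma,v_1),x_2,v_2,x_3$ have weights $-3,\dots,3$. Thus $\cH=\{x_0=0\}$ and $\cD=\{x_0=v_0=0\}$. On objects of weight $n$ put $D=d+\Gamma+\frac n2v_1$. The structure equations are
\begin{equation}\label{E:MC}
\begin{aligned}
Dx_0&=-v_0\wedge x_1,& Dv_0&=\tfrac34\ip{x_0,x_2}-\tfrac12\ip{x_1,x_1},\\
Dx_1&=-v_0\wedge x_2+\tfrac32v_2\wedge x_0,& dv_1&=-v_0\wedge v_2+\tfrac34\ip{x_0,x_3}-\tfrac14\ip{x_1,x_2},\\
Dx_2&=-v_0\wedge x_3+2v_2\wedge x_1,& Dv_2&=\tfrac12\ip{x_1,x_3}-\tfrac14\ip{x_2,x_2},\\
Dx_3&=\tfrac32v_2\wedge x_2,& d\Gamma+\Gamma\wedge\Gamma&=\tfrac38(x_0\odot x_3-x_1\odot x_2).
\end{aligned}
\end{equation}

The lines in $Q$ tangent to $\cD$ form a homogeneous contact 5-manifold $\cN\subset\bbP(\fg)$. At the line with direction $u\in S\cong\cD$, the contact form is $\ip{u,x_0}$.

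\subsection{Regular curves}

A parametrized regular curve $c(t)$ has a {\sl normal frame}, a gauge of the kind used in \cite{DS}. This is a lift to $\rG$ along which
\[
v_0=dt,\qquad v_2=p\,dt,\qquad x_3=\delta\,dt,
\]
and all other components of $\omega$ vanish. To obtain it, use the isotropy in degrees $0,1,2,3$ to normalize $v_0,x_1,v_1,x_2$, and then solve an ODE to remove $\Gamma$. It is unique up to a constant in $\mathrm{SL}(S)$.

A change of parameter changes this frame within the $\fsl_2$ factor. Hence $\partial_t^2+\varrho$, with $\varrho=p/2$, is an invariant projective structure on $c$, and $\delta$ is a $\frac52$-density. The curves with $\delta=0$ are the $\rG$-translates of the orbit of the base point under the $\fsl_2$ factor. These are the {\sl standard conics}. They form an 8-parameter family.

Consider a one-parameter family of normal frames. We use the same letters for the components of $\omega$ on the variation field, and write $d\delta$ for the variation of $\delta$. Then $x_0$ is a $(-\frac32)$-density, and \eqref{E:MC} gives
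\begin{gather}
x_1=-\dot x_0,\quad x_2=\ddot x_0+\tfrac32px_0,\quad x_3=-\dot x_2+2px_1+v_0\delta,\quad v_1=-\dot v_0,\label{E:var1}\\
\dot\Gamma=-\tfrac38x_0\odot\delta,\qquad
\cB x_0=v_0\dot\delta+\tfrac52\dot v_0\delta-\Gamma\delta-d\delta,\label{E:var2}
\end{gather}
where $\cB=\partial_t^4+10\varrho\,\partial_t^2+10\dot\varrho\,\partial_t+3\ddot\varrho+9\varrho^2$. Put $W=\ip{\delta,\dot\delta}$.

\begin{lemma}\label{L:stab}
An element of $\fg$ whose vector field lies in $\cH$ along $c$ belongs to the stabilizer algebra $\fs$ of $c$. If $W\not\equiv0$, then $\dim\fs\le1$. If $\delta$ and $\varrho$ are non-zero constants, then $\fs$ is abelian. If $\delta=0$, then $\fs$ is conjugate to $\fsl(S)\oplus\fsl_2$.
\end{lemma}

\begin{proof}
The variation generated by such an element has $x_0=0$, $dp=0$ and $d\delta=0$. So $x_1=0$, and it is tangent to $c$. It is determined by a projective vector field $v_0\partial_t$ and a constant $\Gamma$, with $v_0\dot\delta+\frac52\dot v_0\delta=\Gamma\delta$. This implies $v_0\dot W+6\dot v_0W=0$. If $W\not\equiv0$, then $v_0$ is fixed up to scale and determines $\Gamma$.

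If $\delta,\varrho$ are non-zero constants, then $\dot v_0$ is constant, and $\partial_t^3v_0+4\varrho\dot v_0=0$ forces $\dot v_0=0$. So $\fs$ is spanned by the commuting elements $\omega(\partial_t)$ and $\delta\odot\delta$. The last claim is clear.
\end{proof}

\subsection{Geometry on the twistor bundle}

Locally $TM=S\otimes S'$, where $S$ now also denotes a rank two symplectic bundle. The SD planes are $S\otimes\pi$, so $\bbT=\bbP(S')$. Let $\ell$ be the tangent bundle of the fibres. The vectors projecting into the tautological plane form a rank three distribution $\cH$, and $\cD$ is its unique rank two subbundle with $[\cD,\cD]\subset\cH$ \cite{NST}.

Let $\cG$ be the bundle of pairs consisting of a unimodular frame of $S$ and a non-zero $\pi\in S'$. It doubly covers the frame bundle of $\cD$. Tensors are equivariant functions on $\cG$, of {\sl weight} $n$ if homogeneous of degree $n$ in $\pi$. The {\sl vertical} fields of $\cG\to\bbT$ are spanned by the Euler field $\sE$ and the fields $K^\sharp$, which act on tensors as $K\in\fsl(S)$ does.

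A Weyl connection gives horizontal lifts $X_u$ of $u\otimes\pi$. They project onto $\cD$, and $[K^\sharp,X_u]=-X_{Ku}$. Write $\pi=\pi_0+\xi\pi_1$ in a frame of $S'$, and let a prime denote $\partial_\xi$. Then $X_u$ is linear in $\xi$, and the coefficient of $\xi$ is the covariant derivative $\partial_u$ along $u\otimes\pi_1$. Modulo vertical fields,
\[
[X_u,X_v]\equiv\ip{u,v}\,w\,\partial_\xi ,
\]
where the quartic $w(\xi)$ is $\cW^+$ \cite{AN}. For a scalar $f$, define $\grad f$ by $X_uf=\ip{\grad f,u}$.

\subsection{The two constructions}\label{S:two}

The lines in $\cN$ that meet a standard conic $c$ form a Legendrian surface $c\times\bbP(S)$. As for spaces of null geodesics \cite{LeB}, we call it the {\sl sky} of $c$.

Identify an open subset of $\cN$ with an open subset of $J^1(\bbC^2)$, preserving contact structures. Suppose that the skies in question are the 1-jets of functions $f_c(x,y)$. Suppose also that $\partial_y^2f_c\neq0$, and that the curve $\partial_yf_c=0$ in the sky projects locally isomorphically to $c$. Let $\phi_c(x)$ be the value of $f_c$ on this curve.

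\begin{defn}
The {\sl incidence conditions} on $c$ are the following. The subscript is the {\sl order}.
\begin{itemize}
\item[$\mathsf A_k$:] $\phi_c$ has a zero of order at least $k+1$.
\item[$\mathsf B_k$:] $\phi_c$ has a zero of order at least $k$ at $x=0$.
\item[$\mathsf C_3$:] $c$ meets, without tangency, a fixed curve $\Delta\subset Q$ tangent to $\cH$.
\item[$\mathsf C_4$:] $\mathsf C_3$ holds, and $c$ is tangent there to a fixed plane field $\Pi$ along $\Delta$ with $T\Delta\subset\Pi\subset\cH$.
\item[$\mathsf C_4'$:] $c$ passes through a fixed point.
\end{itemize}
An {\sl incidence congruence} is a congruence of standard conics that all satisfy a fixed collection of such conditions, at distinct points, with orders adding up to four.
\end{defn}

Thus $\mathsf A_1$ says that the sky meets a fixed Legendrian surface, the zero section, and $\mathsf A_k$ imposes higher contact. Condition $\mathsf B_k$ is $\mathsf A_{k-1}$ at a point of a fixed curve in that surface.

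\begin{defn}
For a surface $\Sigma\subset\bbP(\fg)$, let $\ft_R$ be the 3-dimensional tangent space at $R$ to the cone over $\Sigma$. Call $\Sigma$ {\sl balanced} if
\[
[R,\ft_R]\subset\ft_R\quad\mbox{and}\quad\tr(\ad R|_{\ft_R})=0\qquad\mbox{for all }[R]\in\Sigma.
\]
Suppose that, at some point of $Q$, one such $R$ lies in $\cH\setminus\cD$ and $\ft_R$ spans $TQ/\cH$. By the implicit function theorem, at each nearby point a unique nearby $[R]\in\Sigma$ lies in $\cH$. The resulting line field defines an {\sl orbit congruence}. Its leaves are orbits of the groups $\exp(tR)$.
\end{defn}

\section{Cartan geometric picture}

In this section and the next, $\cD$ is $\rG_2$-symmetric. We work near a generic point of $M$, so all ranks and orders of vanishing that occur are locally constant.

\subsection{The adapted Weyl connection}

The next argument uses the Jacobi curves of abnormal extremals; see \cite{Zel,HT} for their relation to Cartan's quartic.

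\begin{lemma}\label{L:Weyl}
There is a unique Weyl connection with $X_uw=0$ for all $u$.
\end{lemma}

\begin{proof}
Fix a metric and a null geodesic with parallel tangent $u\otimes\pi$. Modulo the tangent, an orthogonal Jacobi field has a component $y$ in the SD plane and a component $x$ transverse to it. In a parallel frame, the Jacobi equation \cite[Ch.~7]{PR} reads
\[
\ddot x=-\Phi x+wy,\qquad \ddot y=-\Phi y+w^-x.
\]
Here $w$ and $w^-$ are, up to constants, the two Weyl quartics evaluated on $\pi$ and $u$.

Where $w\neq0$, null geodesics are the characteristics of $\ip{u,x_0}=0$ on $\bbP(\cD)$, so they are the fibres of $\bbP(\cD)\to\cN$. The Jacobi fields above form the contact hyperplane $S^3\bbC^2$ of $\cN$. Those with $x(t)=0$ are the ones whose lift lies in $\cH$ at $t$. They form a hyperplane invariant under a Borel subgroup of $\mathrm{GL}_2$. So, for a basis of solutions, the curve $[x^{(1)}:\dots:x^{(4)}]$ lies on a twisted cubic. Its orders of vanishing at any point therefore have the form $0,e,2e,3e$.

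If $w$ had a zero of finite order $j\ge1$ along the geodesic, these orders would be $0,1,j+2,j+3$, which is impossible. Hence $X_u$ is tangent to each root hypersurface of $w$, and $w$ divides $X_uw$. The quotient is linear in $u$ and $\pi$, so it is a 1-form on $M$. Changing the connection by a 1-form $\Upsilon$ changes $X_uw$ by $-4\Upsilon(u\otimes\pi)w$.
\end{proof}

We use this connection from now on. Define
\[
C_u=\ip{C,u}=\partial_uw,\qquad q=\tfrac1{16}(3w'^2-4ww''),\qquad L=w\,\partial_\xi-\tfrac14w'\sE,\qquad Y_u=[L,X_u].
\]
Using $X_uw'=-C_u$ and $X_uw''=-2C_u'$, and the fact that $X_u,L$ raise weights by $1,2$, we compute
\begin{equation}\label{E:conf}
Y_u=w\,\partial_u-\tfrac14w'X_u-\tfrac14C_u\sE,\qquad [L,Y_u]=qX_u-\tfrac12C_uL,\qquad \grad q=\tfrac12LC.
\end{equation}
Moreover, $[X_u,\partial_v]$ is a curvature term, polynomial in $\xi$, and
\begin{equation}\label{E:XY}
[X_u,Y_v]\equiv w[X_u,\partial_v]-\tfrac14w'[X_u,X_v]\mod X,\ \sE.
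\end{equation}

On an integral curve of $L$ with $w(\pi)=1$, the parameter satisfies $dt=w^{-1/2}d\xi$, and a function $f$ of weight $n$ takes the value $w^{-n/4}f(\xi)$. The solutions of $L^2f=qf$ are the linear functions of $\pi$.

\subsection{The invariant frame}

We adapt $\omega$ to the congruence, in a variant of the reduction in \cite[Appendix B]{NST}. The isotropy in degrees $1$ and $3$ makes $x_1$ and $x_2$ vanish on $\ell$. The isotropy in degree $2$ makes the matrix $\gamma$ below trace-free. What remains is the frame bundle of $\cD$, on which
\[
x_2=\gamma x_1+Ax_0,\qquad v_2=pv_0+\ip{a,x_1}+\ip{b,x_0},\qquad x_3\equiv\delta v_0\mod x_0,x_1.
\]
Let $L_0,X_u,Y^0_u$ be dual to $v_0,x_1,x_0$ and annihilated by $\Gamma,v_1$. The integral curves of $L_0$ are normal frames. From \eqref{E:MC},
\begin{equation}\label{E:br}
\begin{aligned}
{}[X_u,X_v]&=\ip{u,v}(L_0-\tfrac34\gamma^\sharp),\qquad [L_0,X_u]=Y^0_u+X_{\gamma u}-\tfrac12\ip{a,u}\sE,\\
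[L_0,Y^0_u]&=X_{(A-\frac32p)u}-\tfrac38(u\odot\delta)^\sharp-\tfrac12\ip{b-\tfrac34\delta,u}\sE,\\
[X_u,Y^0_v]&\equiv\tfrac34\ip{u,\gamma v}L_0+K_{uv}^\sharp\mod X,\ \sE,\qquad\mbox{with }\ip{u,K_{uu}u}=0.
\end{aligned}
\end{equation}
Put $G_u=X_u\gamma$, $L=L_0+\frac12\gamma^\sharp$ and $Y_u=[L,X_u]$. Then
\begin{align}
Y_u&=Y^0_u+\tfrac12X_{\gamma u}-\tfrac12\ip{a,u}\sE-\tfrac12G_u^\sharp,\label{E:Y}\\
[L,Y_u]&=X_{(A+\frac12L\gamma+\frac14\gamma^2-\frac32p)u}+\ip{a,u}L-\tfrac12\ip{b+L_0a-\tfrac34\delta,u}\sE\label{E:LY}\\
&\quad-\tfrac12\big(LG_u+Y_u\gamma-\tfrac12[\gamma,G_u]+\ip{a,u}\gamma+\tfrac34u\odot\delta\big)^\sharp.\nonumber
\end{align}

\begin{lemma}
On $\cG|_{\bbT^\circ}$, these fields $X_u,L$ agree with those of the adapted Weyl connection.
\end{lemma}

\begin{proof}
In both systems $[X_u,X_v]\equiv\ip{u,v}L$ modulo vertical fields, while $[X_u,Y_v]$ and $[L,Y_u]$ project into $\cH$. So the two versions of $X_u$ and of $L$ differ by vertical fields. Let these act on $\cD$ by matrices $\kappa(u)$ and $\kappa_0$. The $Y$-component of $[X_u,Y_v]$ changes by $\kappa(u)v+\tr\kappa(u)\,v+\tr\kappa(v)\,u$. Taking the trace in $v$ gives $\tr\kappa=0$, so $\kappa=0$. The $Y$-component of $[L,Y_u]$ then changes by $(2\kappa_0+\tr\kappa_0)u$, so $\kappa_0=0$.
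\end{proof}

In particular, $[X_u,X_v]=\ip{u,v}(L-\frac54\gamma^\sharp)$. Thus $\gamma$ is a Ricci curvature term, and it is \emph{quadratic in $\xi$}.

Consider the variations of a leaf within the congruence. By \eqref{E:conf}, along an integral curve of $L$ their components $x_0$ are exactly the solutions of $L^2x_0=qx_0$. That is,
\begin{equation}\label{E:x0}
x_0=w^{-1/4}\vartheta,\qquad \vartheta=\vartheta_0+\vartheta_1\xi,\quad\vartheta_i\in S.
\end{equation}

\begin{lemma}\label{L:rec}
A congruence is a twistor fibration if and only if each leaf has a coordinate $\xi$ for which, in a frame with $v_0=d\xi$, the variations are $x_0=\sP(\xi)\vartheta$ for a matrix function $\sP$. The Weyl quartic is then proportional to $\det\sP$.
\end{lemma}

\begin{proof}
Such a formula identifies $TM$ with a tensor product $S\otimes S'$ in which the planes $\{x_0(\xi)=0\}$ are the SD planes. So $\cH$ is the tautological distribution, and it determines $\cD$. Conversely, $x_0$ is a $(-\frac32)$-density and $d\xi=w^{1/2}dt$. By \eqref{E:x0}, $\sP$ is therefore $w^{1/2}$ times a matrix of constant determinant.
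\end{proof}

\subsection{The quartic $\mu$}

Put $\mu=\varrho+q$. Then $\mu w^{-2}d\xi^2$ is the difference between the projective structure of a leaf in $Q$ and that of $\bbP(S')$. Put $h=\grad\mu$ and $\varphi=\ip{u,\gamma u}$.

\begin{prop}\label{P:id}
We have $\delta=-\frac85h$, and there is a function $\Lambda$ independent of $\xi$ with
\begin{equation}\label{E:Lam}
3\gamma^2+\tfrac{108}5\mu-16q=\Lambda w.
\end{equation}
In particular, $\mu$ is a quartic in $\xi$. Moreover, $X_uh=Hu$, where
\begin{equation}\label{E:H}
H=\tfrac12L\mu+\tfrac54L^2\gamma-\tfrac5{16}[\gamma,L\gamma]+\tfrac5{16}(\gamma^2+20\mu-16q)\gamma.
\end{equation}
With $\Theta=\mu(\frac5{12}\Lambda w-\frac43q-\frac52L\gamma)-\frac54(L\mu)\gamma+\frac12L^2\mu$, we also have
\begin{gather}
G_uv-G_vu=\ip{u,v}C,\label{E:div}\\
w(G_u'+\partial_u\gamma)-w'G_u-C_u\gamma-\tfrac12[\gamma,G_u]=\tfrac65u\odot h,\label{E:G}\\
w\,\partial_uh-\tfrac14w'Hu-\tfrac52C_uh+\tfrac12G_uh=(\tfrac18\gamma H-\tfrac14LH+\tfrac58\Theta)u,\label{E:Gh}\\
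X_uC_v\equiv\tfrac54w'\ip{u,\gamma v}+\tfrac14w'^2\ip{u,v},\qquad X_uX_u\varphi+2\varphi^2\equiv0\mod w.\label{E:modw}
\end{gather}
\end{prop}

\begin{proof}
Comparing \eqref{E:LY} with \eqref{E:conf} gives $a=-\frac12C$ and $b+L_0a=\frac34\delta$. Evaluating $Dv_2$ on $(L_0,X_u)$ gives $\frac12\delta=-\grad p+L_0a+\gamma a-b$. Hence
\[
\tfrac54\delta=-\grad p+2La=-\grad(p+2q)=-2h.
\]
The $\fsl(S)$-part of \eqref{E:LY} is now \eqref{E:G}. Evaluating $Dx_2$ on $(X_u,X_v)$ gives \eqref{E:div}.

By \eqref{E:br} and \eqref{E:Y}, the $L$-component of $[X_u,Y_v]$ is $\frac54\ip{u,\gamma v}$. For $v=u$, the $\fsl(S)$-component is $K_{uu}-\varphi\gamma-\frac12X_uG_u$. By \eqref{E:XY}, the latter is divisible by $w$, and $[X_u,\partial_v]$ has $\partial_\xi$-component $\frac54\ip{u,\gamma v}+\frac14w'\ip{u,v}$. Since $X_uC_v=[X_u,\partial_v]w$, this proves \eqref{E:modw}.

Next we use \eqref{E:var2}. Rotate the normal frame into an integral curve of $L$. Then $\partial_t$ becomes $\nabla=L+\eta$, where $\eta=-\frac12\gamma$ acts by left multiplication. If $L^2x=qx$, then $\nabla^jx=\alpha_jx+\beta_jLx$, with $\alpha_{j+1}=\nabla\alpha_j+q\beta_j$ and $\beta_{j+1}=\alpha_j+\nabla\beta_j$. Since $\varrho=\mu-q$, four steps give $\cB x=\alpha x+\beta Lx$, where
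\begin{align*}
\beta&=4\nabla^2\eta+(20\mu-16q)\eta+L(10\mu-8q)\\
&=L(\tfrac32\gamma^2+10\mu-8q)-2L^2\gamma+\tfrac12[\gamma,L\gamma]-(\tfrac12\gamma^2+10\mu-8q)\gamma,\\
\alpha&=\tfrac14\nabla\beta+5\mu\nabla\eta+\tfrac52(L\mu)\eta+\tfrac12L^2\mu+9\mu^2-8\mu q.
\end{align*}
The vectors $X_u$ and $Y^0_u+\frac12X_{\gamma u}$ have $(x_0,Lx_0)=(0,-u)$ and $(u,0)$ respectively, and both have $v_0=v_1=\Gamma=0$. Therefore
\[
X_u\delta=\beta u,\qquad (Y_u^0+\tfrac12X_{\gamma u})\delta=-\alpha u.
\]
Applying $[X_u,X_v]$ to $\mu$ shows that $u\mapsto X_uh$ has trace $L\mu$. So the trace of the first equation says that $L$ annihilates the left side of \eqref{E:Lam}. This proves \eqref{E:Lam}, and then \eqref{E:H}. By \eqref{E:conf}, \eqref{E:Y} and \eqref{E:Lam}, the second equation is \eqref{E:Gh}.
\end{proof}

\section{Abstract classification}

\subsection{Constraints at the roots}

\begin{prop}\label{P:root}
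At a root $\xi_0$ of $w$ of multiplicity $k\ge2$, both $\mu$ and $\gamma^2$ vanish to order at least $k$. If $\gamma(\xi_0)\ne0$, then at $\xi_0$ we have $\gamma h/w=0$ and $G_u=\lambda_u\gamma$, with $\lambda_u\neq0$ for some $u$.
\end{prop}

\begin{proof}
Write $O(j)$ for terms vanishing to order $j$ along the hypersurface $\xi=\xi_0$. The operator $X_u$ preserves $O(j)$, while $L$ and $w\partial_u$ map it into $O(j+k-1)$. Also $C=O(k-1)$, $q=O(2k-2)$, and
\begin{equation}\label{E:L2}
L^2\gamma=w^2\gamma''-\tfrac12ww'\gamma'+\tfrac12(w'^2-ww'')\gamma,\qquad[\gamma,L\gamma]=w[\gamma,\gamma'].
\end{equation}
Let $j$ be the smaller of $k$ and the order of $\mu$. Then $h$ and $H$ are $O(j)$.

\emph{Step 1.} Suppose $j<k$. By \eqref{E:Lam}, $\gamma^2=-\frac{36}5\mu+O(k)$. By \eqref{E:H} and \eqref{E:L2}, $\tr(\gamma H)=-\frac{288}5\mu^2+O(j+k)$. Using \eqref{E:div}, the trace of \eqref{E:Gh} in $u$ becomes
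\[
w\tr(\partial h)-2\ip{C,h}=-\tfrac{36}5\mu^2+O(j+k).
\]
The left side is $O(j+k-1)$, so $j=k-1$. At leading order, $\partial_u$ differentiates only the position of the root. Hence $w\,\partial_uh=\frac{k-1}kC_uh+O(2k-1)$, and
\begin{equation}\label{E:Ch}
\ip{C,h}=\beta\mu^2+O(2k-1),\qquad \beta=\tfrac{36k}{5(k+1)}.
\end{equation}

\emph{Step 2.} In all cases $j\ge1$, so $\gamma(\xi_0)$ is nilpotent. By \eqref{E:G}, $[\gamma,G_u]=0$ at $\xi_0$. If $\gamma(\xi_0)\ne0$, it follows that $G_u=\lambda_u\gamma$ there, and $\lambda\ne0$ by the second congruence in \eqref{E:modw}.

Since $\gamma[\gamma,\gamma']=2\gamma^2\gamma'-(\gamma^2)'\gamma$, equations \eqref{E:H} and \eqref{E:L2} give $\gamma H=O(j+1)$. Then \eqref{E:Gh} gives $G_uh=O(j+1)$. Whether or not $\gamma(\xi_0)$ vanishes, we conclude that
\begin{equation}\label{E:gh}
\gamma h=O(j+1).
\end{equation}

\emph{Step 3.} It remains to exclude $j=k-1$. In that case $H=4\mu\gamma+O(k)$. Apply $X_u$ to \eqref{E:Ch}. By \eqref{E:modw} and \eqref{E:gh}, $\ip{X_uC,h}=O(2k-1)$. What remains is
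\[
\beta h=-2\gamma C+O(k).
\]
With \eqref{E:Ch}, this gives $\ip{C,\gamma C}=-\frac12\beta^2\mu^2+O(2k-1)$. So $\gamma(\xi_0)$ has rank one, and $\ip{u,\gamma C}^2=\varphi\ip{C,\gamma C}$ at leading order.

On the root hypersurface, the function $y=X_u\mu/\mu$ therefore satisfies $y^2=-2\varphi$. There we also have $X_uX_u\mu/\mu=-4\varphi$, so $X_uy=y^2$. Thus
\[
X_uX_u\varphi+2\varphi^2=-3y^4+\tfrac12y^4.
\]
By \eqref{E:modw}, $y=0$. Hence $\varphi=0$ for every $u$, contradicting $\gamma(\xi_0)\neq0$.
\end{proof}

\begin{prop}\label{P:simple}
If the developing map is single-valued about a simple root, then $\mu$ vanishes there to order at least two.
\end{prop}

\begin{proof}
Put the root at $\xi=0$, and pull $\omega$ back by a section of $\cG$ that is holomorphic across the root. By \eqref{E:var1}, \eqref{E:LY} and Proposition \ref{P:id}, the values of $\omega$ on $X_u,Y_u,L$ are polynomial in $\xi$. So \eqref{E:conf} gives
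\[
\omega=\xi^{-1}(R\,d\xi+B)+\mbox{holomorphic terms}.
\]
Here $B$ is a $\fg$-valued 1-form on $M$ whose $x_0$-component has rank two. The $\xi^{-2}$ terms of the Maurer--Cartan equation are $[R,B]=B$ and $[B,B]=0$.

Since the monodromy is trivial, $\ad R$ has integer eigenvalues. Conjugate the semisimple part of $R$ into the dominant chamber. Its $1$-eigenspace has dimension at least two only if its values on the short and long simple roots are $(1,0)$, $(1,1)$ or $(0,1)$. In the first two cases this space is two-dimensional and its elements do not commute. So the third case holds, and $R$ has eigenvalues $0,\pm1$ on $\bbC^7$.

The developed frame $g(\xi)$ along a fibre is thus meromorphic, with at most a simple pole. Let $o\in\bbC^7$ represent the base point of $Q$, and write $go=\xi^{-j}\hat c$ with $\hat c(0)\neq0$ and $j\le1$. The squared length of $(go)'$ is a non-zero constant times $v_0(\partial_\xi)^2=w^{-2}$. So that of $\hat c\,'$ is a non-zero constant times $\xi^{2j}w^{-2}$. Hence $j=1$ and $\hat c\,'(0)$ is not null. The leaf therefore extends as a regular curve through $\xi=0$, and $\mu w^{-2}$ is holomorphic there.
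\end{proof}

Under the hypotheses of Theorem \ref{T:main}(2), the quartic $\mu$ has at least five zeros, so $\mu=0$. In types D and N, both $\mu$ and $\gamma^2$ are multiples of $w$, and $h/w$ is linear in $\xi$.

\subsection{The case $\mu=0$}

\begin{prop}\label{P:conic}
If $\mu=0$, then the congruence is an incidence congruence.
\end{prop}

Here $\delta=0$, so the leaves are standard conics, and $\xi$ is a projective parameter on them. In the normal frame for $\xi$ we have $\cB=\partial_\xi^4$. Thus $x_0=\sP\vartheta$ is cubic for every linear $\vartheta$. So $\sP$ is quadratic, and we may take $\det\sP=w$. We show that a root $\xi_0$ of multiplicity $k$ gives a condition of order $k$.

\subsubsection{\framebox{$\sP(\xi_0)\ne0$}}\label{S:AB}

The local Smith form of $\sP$ is $\mathrm{diag}(1,(\xi-\xi_0)^k)$. Hence, over $\xi_0$, the functions $\ip{u,x_0}$ on the sky of $m\in M$ generate the ideal of a length $k$ subscheme $Z_m$ of a curve $u=e(\xi)$. Choose a contact chart in which the sky is the 1-jet of $f(m;x,y)$, and
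\[
Z_m=\{y=y_m(x),\ s^k=0\},\qquad s=x-x_m.
\]

Let $d$ be the differential along $M$ with $x,y$ fixed. Then $df$ is the contact form evaluated on the variation of the sky. So $df=(y-y_m(x))\,\mathsf a+s^k\mathsf b$, with $\mathsf b$ independent of $y$. The values $\mathsf a_0,\mathsf b_0\in T^*M$ at the support of $Z_m$ are independent. Let $\zeta$ and $\psi$ be the restrictions of $f$ and $f_y$ to $y=y_m(x)$. Then
\begin{equation}\label{E:zeta}
d\zeta=\psi\,dy_m+s^k\mathsf b,\qquad d\psi=\mathsf a+f_{yy}\,dy_m.
\end{equation}
From $d^2\zeta=0$ we get $\mathsf a\wedge dy_m=O(s^{k-1})$. So $dy_m$ and $d\psi$ are multiples of $\mathsf a$ modulo $s^{k-1}$.

Let $z(m)\in\cN$ be the support of $Z_m$. The contact form pulls back to zero under $z$. Modulo the tangent plane of the sky, $dz$ is $(df_x,df_y)$. For $k=1$ these forms are independent. Then $z$ sweeps out a Legendrian surface transverse to the skies within the contact hyperplanes, which gives $\mathsf A_1$. For $k\geq2$ they span $\mathsf a_0$, and $\ker dz=\ker\mathsf a_0\cap\ker dx_m$. There are two possibilities.
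\begin{itemize}
\item $dx_m\wedge\mathsf a_0\ne0$. Then $z$ sweeps out a Legendrian surface. Choose the chart so that it is the zero section; then $\zeta$ and $\psi$ vanish at $s=0$. If $\psi$ had order $j<k$, the leading coefficient of $d\psi$, at order $j-1$, would be a non-zero multiple of both $dx_m$ and $\mathsf a_0$. So $\psi=O(s^k)$. Then $d\zeta=O(s^k)$, and $dx_m\ne0$ gives $\zeta=O(s^{k+1})$.
\item $dx_m\wedge\mathsf a_0=0$. Then $z$ sweeps out a curve tangent to the contact distribution and not to the skies. Choose the chart so that it is the $y$-axis of the zero section. Then $x_m=0$ and $dy_m\ne0$, so $x$ and $y_m(x)$ are part of a coordinate system on $M\times\bbC$. By \eqref{E:zeta}, there is a function $F(x,y)$ with $\zeta\equiv F(x,y_m(x))$ and $\psi\equiv F_y(x,y_m(x))$ modulo $x^k$. Subtracting $F$ is a change of contact chart, after which $\zeta$ and $\psi$ are $O(x^k)$.
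\end{itemize}

In both cases $d\psi$ vanishes at $s=0$, so $f_{yy}\ne0$ by \eqref{E:zeta}. The curve $f_y=0$ agrees with $y=y_m(x)$ modulo $s^k$, and $\phi_c=\zeta+O(s^{2k})$. We obtain $\mathsf A_k$ in the first case and $\mathsf B_k$ in the second.

\subsubsection{\framebox{$\sP(\xi_0)=0$}}

Now the point of the conic with parameter $\xi_0$ moves tangentially to $\cH$. The only planes in $\cH$ on which the Levi bracket vanishes are those of $\cD$, which is not integrable. So the point is either fixed, which is $\mathsf C_4'$, or it sweeps out a curve $\Delta$.

In the second case put $\xi_0=0$ and $\sP=\xi\tilde\sP$. By \eqref{E:var1}, the point moves by $-\tilde\sP(0)\vartheta_0$ modulo the tangent of the conic. So $\tilde\sP(0)$ is singular and $k\ge3$. For variations fixing the point, the tangent line of the conic moves by a multiple of
\[
\tfrac12x_2=\tilde\sP(0)\vartheta_1+\tilde\sP'(0)\vartheta_0.
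\]

If $\tilde\sP(0)=0$, all the conics are tangent to $\Delta$. Then $x_2$ vanishes on a hyperplane of $TM$, although it has rank two. So $\tilde\sP(0)$ has rank one, with image $e=T\Delta\bmod Tc$. This gives $\mathsf C_3$.

If $k=4$, then $(\det\tilde\sP)'(0)=0$, so $\tilde\sP'(0)$ maps $\ker\tilde\sP(0)$ into $e$. Thus $x_2\in e$ whenever the point is fixed. The plane $\Pi=Tc+T\Delta$ therefore depends only on the point of $\Delta$, which is $\mathsf C_4$. This proves Proposition \ref{P:conic}.

\subsection{The case $\mu\ne0$}

\begin{prop}\label{P:orbit}
If $\mu\neq0$ and $\cW^+$ has type D or N, then the congruence is an orbit congruence.
\end{prop}

\subsubsection{Classification strategy}

At a given point of $M$, arrange $w=\xi^2$ in type D and $w=1$ in type N. Along an integral curve of $L$ with $w(\pi)=1$, we have $(t,q)=(\log\xi,\frac14)$ or $(\xi,0)$ respectively, and $\mu,\gamma^2$ are constant. We look for $N\in\fsl(S)$, independent of $t$, such that
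\begin{equation}\label{E:N}
N^2=q,\qquad L\gamma=[N,\gamma],\qquad Lh=Nh.
\end{equation}

\begin{lemma}\label{L:orbit}
If \eqref{E:N} holds, then each leaf is an orbit of a group $\exp(tR)$. Suppose also that its stabilizer is $\fs=\bbC R$, or that the type is D and $\ad R$ has no non-zero integer eigenvalue on $\fs$. Then the congruence is an orbit congruence.
\end{lemma}

\begin{proof}
The field $L-N^\sharp$ annihilates $N,\gamma,\delta,p$, so $\omega(L-N^\sharp)$ is constant along its integral curves. These therefore develop to $g(t)=\exp(tR)g(0)$, where $R$ and $g(0)$ depend on $m\in M$. In this frame the variations are the solutions of $(\partial_t+N)^2x_0=qx_0$, that is, of $\ddot x_0=-2N\dot x_0$.

For $B\in\fg$, let $\theta_B(t)$ be the $x_0$-component of $\Ad_{g(t)}^{-1}B$. Then
\begin{equation}\label{E:theta}
\theta_{[R,B]}=-\dot\theta_B,\qquad \dot x_0=\theta_{dR}.
\end{equation}
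By Lemma \ref{L:stab}, the kernel of $B\mapsto\theta_B$ is $\fs$. Put $\ft=\bbC R+dR(T_mM)$.

We claim that $\ft$ lies in an $\ad R$-invariant subspace $\mathfrak m$ with $\mathfrak m\cap\fs=\bbC R$. If $\fs=\bbC R$, take $\mathfrak m=\fg$. In type D, the flow changes the signs of both $\pi$ and the frame of $S$ in time $2\pi i$, so it closes up in the frame bundle of $\cD$. Hence $\exp(2\pi iR)$ is the monodromy of the developing map, and it is independent of $m$. By the formula for the derivative of $\exp$, the values of $dR$ lie in the sum of the eigenspaces of $\ad R$ for non-zero integers. Let $\mathfrak m$ be this sum together with $\bbC R$.

Thus $\theta$ is injective on $\mathfrak m/\bbC R$, and it maps $\ft/\bbC R$ onto the solution space of $\dot\theta=-2N\theta$. So $m\mapsto[R]$ has rank two. By \eqref{E:theta}, $\ad R$ preserves $\ft$ and acts on $\ft/\bbC R$ as $2N$. The image is therefore a balanced surface, and $\ft$ spans $TQ/\cH$ along the leaf.
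\end{proof}

If $\delta\neq0$ and $W=0$, then $\delta=f(t)e$, with $e$ constant in the normal frame. Pairing \eqref{E:var2} with $e$ gives
\begin{equation}\label{E:perp}
\cB\ip{e,x_0}=-\chi f,\qquad\mbox{where }\chi=\ip{e,de+\Gamma e}\mbox{ is independent of }t.
\end{equation}

\subsubsection{Type D}

Along the integral curve,
\[
\gamma=\gamma_0\mathrm e^{-t}+\gamma_1+\gamma_2\mathrm e^t,\qquad h=h_0\mathrm e^{-t/2}+h_1\mathrm e^{t/2}.
\]
Since $\gamma^2$ is constant, $\gamma_0$ and $\gamma_2$ are nilpotent and orthogonal to $\gamma_1$. The operator $\cB$ has constant coefficients. Its {\sl exponents} are $\pm\frac\nu2,\pm\frac{3\nu}2$, where $\nu^2=1-4\mu\ne1$.

Call a line in $S$ {\sl adapted to $0$} if it contains $h_0$ and the image of $\gamma_0$, and is preserved by $\gamma_1$. Define {\sl adapted to $\infty$} in the same way, using $h_1$ and $\gamma_2$. Given distinct lines adapted to $0$ and $\infty$, let $N$ act on them by $-\frac12$ and $\frac12$. Then \eqref{E:N} holds.

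\begin{lemma}
Adapted lines exist.
\end{lemma}

\begin{proof}
If $\gamma_0\ne0$, its image is adapted by Proposition \ref{P:root}. If $\gamma_0=0$ and $h_0=0$, take any eigenline of $\gamma_1$.

Suppose $\gamma_0=0$ and $\ip{h_0,\gamma_1h_0}\ne0$. Write $G_u=\xi\bar G_u+O(\xi^2)$ and $\epsilon_u=-\partial_u\xi_0$. The leading terms of $C_u$, $\partial_u\gamma$, $\partial_uh$ are $2\epsilon_u\xi$, $\epsilon_u\gamma_1$, $2\epsilon_u\xi h_0$. Also $H=O(\xi^3)$ and $\Theta=O(\xi^4)$. The $\xi^3$ term of \eqref{E:Gh} and the $\xi^2$ term of \eqref{E:G} are
\[
\bar G_uh_0=6\epsilon_uh_0,\qquad \bar G_u+\epsilon_u\gamma_1+\tfrac12[\gamma_1,\bar G_u]=-\tfrac65u\odot h_0.
\]
Apply the second equation to $h_0$ and pair with $h_0$. This gives $7\epsilon_u\ip{h_0,\gamma_1h_0}=0$, so $\epsilon=0$. Now take $u=h_0$. Then $\bar G_u$ annihilates $h_0$ and $\gamma_1h_0$, so it vanishes. Hence $h_0\odot h_0=0$, a contradiction.
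\end{proof}

There are four cases.

\medskip\noindent\framebox{$W\ne0$}\quad A line adapted to both roots would contain $h$ and be preserved by $\gamma$, forcing $W=0$. So the adapted lines are distinct, and Lemmas \ref{L:stab} and \ref{L:orbit} apply.

\medskip\noindent\framebox{$W=0$, with $h_0,h_1$ independent}\quad The adapted lines are distinct, so \eqref{E:N} holds, and we may take $f=\mathrm e^{\lambda t}$. The functions $\ip{e,x_0}=\ip{\delta,x_0}/f$ span the exponentials with rates $-\lambda-1,-\lambda,-\lambda+1$. By \eqref{E:perp}, each rate is an exponent or equals $\lambda$.

They are not all exponents, since $\nu^2\ne1$. So one of them equals $\lambda$, and $\lambda$ is not an exponent. Then $-\lambda$ is not an exponent either, which forces $\lambda=0$. Thus $\delta$ and $\varrho$ are non-zero constants, $\fs$ is abelian, and Lemma \ref{L:orbit} applies.

\medskip\noindent\framebox{$W=0$, with $h\neq0$ and $h_0,h_1$ dependent}\quad Here $h$ is a multiple of a section $e_1$ of $S$ over $M$, and $\gamma e_1=\alpha e_1$ with $\alpha$ independent of $t$. We have $e=\mathrm e^{\alpha t/2}e_1$. The functions $\ip{e,x_0}$ span the exponentials with rates $\frac12(\alpha\pm1)$.

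Suppose $\chi\equiv0$. Then both rates are exponents, which leaves finitely many values of $\alpha$. So $\alpha$ is constant on $M$. Also $De_1=\varpi e_1$ for a 1-form $\varpi$ on $\bbT^\circ$, whose period about $\xi=0$ is $-\pi i\alpha$. By \eqref{E:MC}, the contraction of $d\varpi$ with $L_0$ is $\frac38\ip{\delta,x_0}$. The period is constant, so $\oint\ip{\delta,x_0}\,dt=0$. This says that $\ip{h_0,\vartheta_1}+\ip{h_1,\vartheta_0}=0$ for all $\vartheta$, contradicting $h\neq0$.

Thus $\chi\not\equiv0$. By \eqref{E:perp}, $f$ is a multiple of $\mathrm e^{\lambda t}$, where $\lambda$ is one of the two rates and is not an exponent, while the other rate is an exponent. After interchanging the roots if necessary, $h_1=0$ and $\lambda=-\frac12(\alpha+1)$.

If $\lambda=\frac12(\alpha-1)$, the rates are $\pm\frac12$, contradicting the symmetry of the exponents. So $\alpha=-1$, $\lambda=0$, and $-1$ is an exponent. Hence $\mu\in\{-\frac34,\frac5{36}\}$.

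Since $h_1=0$ and $X_u$ preserves orders of vanishing, $H$ has no $\mathrm e^t$ term. By \eqref{E:H}, that term is $\frac5{16}(\alpha^2-2\alpha+20\mu)\gamma_2\mathrm e^t$. Therefore $\gamma_2=0$, and the second eigenline of $\gamma_1$ is adapted to $\infty$. So \eqref{E:N} holds, and we conclude as in the previous case.

\medskip\noindent\framebox{$h=0$}\quad In the normal frame, $x_0=T(\vartheta_0\mathrm e^{-t/2}+\vartheta_1\mathrm e^{t/2})$, where $\det T=1$ and $T^{-1}\dot T=-\frac12\gamma$. Since $\cB x_0=0$, the entries of $T$ are combinations of those $\mathrm e^{\lambda t}$ for which $\lambda\pm\frac12$ are both exponents. Either $\nu^2=\frac14$ and $\lambda=\pm\frac14$, or $\nu^2=\frac19$ and $\lambda=0$.

In the first case, $\det T=1$ implies that $\gamma$ is constant, with eigenvalues $\pm\frac12$. Take $N=\gamma$. The non-zero eigenvalues of $\ad R$ on $\fs$ are $\pm\nu$ and those of $\ad(N-\frac12\gamma)$. All equal $\pm\frac12$, so Lemma \ref{L:orbit} applies.

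In the second case $\gamma=0$, and $C=0$ by \eqref{E:div}. All structure functions are then constant multiples of $q$, which is annihilated by $X_u,L,Y_u$. So the structure equations on the 8-manifold $q=\frac14$ have constant coefficients. By the classification in \cite{NST}, the only complex multiply-transitive model of type D with eight symmetries is the dancing metric. It comes from an orbit congruence by Example \ref{X:D}.

\subsubsection{Type N}

The root is at $\xi=\infty$, and $\cB$ has four distinct non-zero exponents.

\begin{lemma}
We have $W\ne0$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $\cB$ annihilates the entries of both $\sP$ and $\xi\sP$, which is impossible. Suppose $\delta=fe\ne0$. Then $f'/f$ is rational. The functions $\ip{e,x_0}=\ip{\delta,x_0}/f$ have polynomial numerators and span a space of dimension at least two.

By \eqref{E:perp}, $\cB$ annihilates a non-zero one. Its logarithmic derivative is rational, so it is a multiple of a single $\mathrm e^{\lambda\xi}$, with $\lambda\neq0$. Then all $\ip{e,x_0}$ are rational multiples of $\mathrm e^{\lambda\xi}$, while $f$ is a rational multiple of $\mathrm e^{-\lambda\xi}$. So $\chi=0$, and all $\ip{e,x_0}$ are proportional, a contradiction.
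\end{proof}

By Lemmas \ref{L:stab} and \ref{L:orbit}, it suffices to find $N$. Write $\gamma=\gamma_0+\gamma_1\xi+\gamma_2\xi^2$ and $h=h_0+h_1\xi$, and let $[f]_d$ be the coefficient of $\xi^d$ in $f$. The vector $C$ is constant in $\xi$.

Let $f$ have weight $n$ and degree at most $d$. Factoring out $w^{(n-d)/4}$ shows that $\deg X_uf\le d+1$, $\deg\partial_uf\le d$, and
\begin{equation}\label{E:top}
[\partial_uf]_d=[X_uf]_{d+1}+\tfrac{n-d}4C_u[f]_d.
\end{equation}
Since $\gamma^2$ is constant, $\gamma H=\frac54\gamma\gamma''-\frac58\gamma^2\gamma'+\mathrm{const}$ has degree at most one. So \eqref{E:Gh} and \eqref{E:top} give
\begin{equation}\label{E:N1}
\deg G_uh\le1,\qquad\mbox{and}\quad[G_uh]_1=3C_uh_1\ \mbox{ if }\gamma_2=0.
\end{equation}
Equation \eqref{E:G} reads
\begin{equation}\label{E:N2}
\tfrac12[\gamma,G_u]=G_u'+\partial_u\gamma-C_u\gamma-\tfrac65u\odot h.
\end{equation}

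\medskip\noindent\framebox{$\gamma_2\ne0$}\quad Let $e$ be the image of the nilpotent matrix $\gamma_2$. By Proposition \ref{P:root}, $h_1\in e$ and $[G_u]_3=\lambda_u\gamma_2$. Choose $u$ with $\lambda_u\ne0$. By \eqref{E:N2} and \eqref{E:top}, $[\gamma,G_u]$ has degree at most two, and its $\xi^2$ coefficient is a multiple of $\gamma_2$. The anticommutator of $\gamma$ and $G_u$ is $X_u(\gamma^2)$, of degree at most one. Hence $\deg G_u\gamma h\le2$.

For constant $z\in S$, the right side of the identity
\[
\ip{h,\gamma h}G_uz=\ip{z,\gamma h}G_uh+\ip{h,z}G_u\gamma h
\]
therefore has degree at most three. So $\ip{h,\gamma h}$ is constant.

Constancy of $\gamma^2$ gives $\tr(\gamma_1\gamma_2)=0$ and $\tr(\gamma_0\gamma_2)=-\gamma_1^2$. If $\gamma_1^2=0$, then $\gamma$ preserves $e$, and the $\xi^2$ coefficient of $\ip{h,\gamma h}$ is $\ip{h_0,\gamma_2h_0}$. Then $h_0\in e$ and $W=0$, which is excluded. So $\gamma_1^2\ne0$, and $\gamma_0,\gamma_1,\gamma_2$ span $\fsl(S)$.

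Choose a multiple $N$ of $\gamma_2$ with $[N,\gamma_1]=2\gamma_2$. Then $\gamma'-[N,\gamma]$ is constant and orthogonal to every $\gamma(\xi)$, so it vanishes. Consequently $\ip{h,\gamma h}=\ip{\tilde h,\gamma_0\tilde h}$, where $\tilde h=\mathrm e^{-\xi N}h=h_0+\xi(h_1-Nh_0)$. Now $h_1-Nh_0\in e$, and $\gamma_0$ does not preserve $e$. So $h_1=Nh_0$, and \eqref{E:N} holds.

\medskip\noindent\framebox{$\gamma_2=0$, $\gamma_1\neq0$}\quad We show that this does not occur. In a suitable unimodular basis $e_1,e_2$,
\[
\gamma=\begin{pmatrix}\alpha&\beta\\0&-\alpha\end{pmatrix},\quad
G_u=\begin{pmatrix}r_u&s_u\\ \tau_u&-r_u\end{pmatrix},\quad
\tfrac12[\gamma,G_u]=\begin{pmatrix}\frac12\beta\tau_u&\alpha s_u-\beta r_u\\-\alpha\tau_u&-\frac12\beta\tau_u\end{pmatrix},
\]
where $\alpha$ and $\beta'\ne0$ are constant. Write $r_i,s_i,\tau_i,C_i$ for the values at $u=e_i$.

We have $\deg G_u\le2$, and the right side of \eqref{E:N2} has degree at most one. So $\tau_u$ is constant and $\deg r_u\le1$. By \eqref{E:top}, the linear terms in the first column of \eqref{E:N2} give
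\[
h_1=\kappa e_1,\qquad\tau_1=0,\qquad\beta'\tau_2=\tfrac{12}5\kappa
\]
for some $\kappa$. The second component $\sigma$ of $h_0$ is non-zero, since $W\ne0$. From \eqref{E:N1},
\begin{equation}\label{E:N3}
\sigma r_u'=\kappa\tau_u,\qquad\sigma[s_u]_2=-\kappa r_u'.
\end{equation}

If $\kappa=0$, then \eqref{E:N3} and \eqref{E:N1} show that $G_u$ is constant. Then $X_uX_u\varphi+2\varphi^2$ has degree two for generic $u$, contradicting \eqref{E:modw}.

If $\kappa\ne0$, then $r_2'\neq0$. For $u=e_2$, the $\xi^2$ term in the upper right entry of \eqref{E:N2} gives $\alpha\kappa+\beta'\sigma=0$. By \eqref{E:div}, $r_1=C_1-\tau_2$ and $s_1'=r_2'=\kappa\tau_2/\sigma$. The first component of $[G_{e_1}h]_1$ is then $\kappa C_1$, so $C_1=0$ by \eqref{E:N1}. For $u=e_1$, the linear term in the upper right entry of \eqref{E:N2} is now
\[
-\tfrac{12}5\kappa=\alpha s_1'-\beta'r_1=\tau_2(\alpha\kappa+\beta'\sigma)/\sigma=0,
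\]
a contradiction.

\medskip\noindent\framebox{$\gamma_2=\gamma_1=0$}\quad If $h_1=0$, take $N=0$. Otherwise the linear terms of \eqref{E:N2} show that $u\odot h_1\in[\gamma,\fsl(S)]$ for all $u$. Hence $\gamma\neq0$ and $\gamma h_1=0$. Since $W\ne0$, the vectors $h_0,h_1$ are independent. So some multiple $N$ of $\gamma$ satisfies $Nh_0=h_1$, and \eqref{E:N} holds.

\medskip
This proves Proposition \ref{P:orbit}, and with it the necessity statements of Theorem \ref{T:main}.

\section{Conformal structures}

\subsection{Petrov types}

The following completes the proof of Theorem \ref{T:main}.

\begin{prop}
Incidence congruences and orbit congruences are twistor fibrations, with Petrov types as in Table \ref{F:main}. For incidence congruences the developing map is single-valued along the fibres.
\end{prop}

\begin{proof}
For a congruence of standard conics, the variations $x_0$ are sections of $S\otimes\mathcal O(3)$. A condition of order $k$ confines them to a subsheaf of colength $k$ at the corresponding point. For $\mathsf A_k$ and $\mathsf B_k$, this holds because $d\phi_c$ vanishes to order $k$, and $d\phi_c$ is the restriction of $\ip{u,x_0}$ to a curve $u=e(\xi)$. For the other conditions, put the point at $\xi=0$ and use \eqref{E:var1}:
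\begin{itemize}
\item $\mathsf C_3$ gives $x_0(0)=0$ and $x_0'(0)\in e$, where $e=T\Delta\bmod Tc$;
\item $\mathsf C_4$ also prescribes $x_0''(0)\bmod e$ as a linear function of $x_0'(0)$;
\item $\mathsf C_4'$ gives $x_0(0)=x_0'(0)=0$.
\end{itemize}

So $T_mM$ consists of sections of a subsheaf of rank two and degree two. Since the conics foliate, these sections realize every 1-jet at a generic point. The subsheaf is therefore $\mathcal O(1)^2$. Its inclusion is a quadratic matrix $\sP$, and the zeros of $\det\sP$ have the orders of the conditions. Now apply Lemma \ref{L:rec}. Each twistor fibre maps isomorphically onto its conic.

For an orbit congruence use the frame $\exp(tR)g(0)$, in which $v_0$ is a constant multiple of $dt$. By \eqref{E:theta}, the variations satisfy $\ddot x_0=-K\dot x_0$, where $K$ is conjugate to $\ad R$ on $\ft_R/\bbC R$ and is trace-free. So $\mathrm e^{tK/2}x_0$ satisfies the scalar equation $\ddot x=\frac14K^2x$.

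If $K^2=0$, Lemma \ref{L:rec} applies with $\xi=t$ and $\sP=\mathrm e^{-tK/2}$, giving type N. Otherwise scale $R$ so that $K^2=1$. The lemma then applies with $\xi=\mathrm e^t$ and $\sP=\xi\mathrm e^{-tK/2}$, giving type D.
\end{proof}

\subsection{Generality and real forms}

\begin{proof}[Proof of Corollary \ref{C:gen}]
Choose quadratics $p_1,p_2$ whose product has four finite roots with the desired multiplicities. On a standard conic $c_0$, put $\sP=\left(\begin{smallmatrix}p_1&1\\0&p_2\end{smallmatrix}\right)$. As in Section \ref{S:AB}, this defines a scheme $Z$ of length four in the sky of $c_0$.

At a component of length $k$, choose a contact chart with $Z=\{y=x^k=0\}$ and $f_{c_0}=y^2+x^{k+1}+F(x,y)$. Here $F$ is an arbitrary function vanishing to order $k+2$; changing $F$ moves the Legendrian zero section. In $\mathsf A_k$, the equation $\phi_c^{(k)}(x)=0$ determines $x$. The differentials of the remaining equations, for all components together, form the restriction map from $S$-valued cubics to $Z$. Its kernel is $\{\sP\vartheta\}$, of dimension four, so it is onto. The conditions thus cut out a smooth 4-parameter family. It is a congruence near the points of $c_0$ where $\det\sP\neq0$.

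The points of contact sweep out open subsets of the Legendrian surfaces, so the conformal structure determines these surfaces up to $\rG$. A conformal Killing field lifts to an element of $\fg$ tangent to them. Its contact Hamiltonian, a linear form on $\fg$, then vanishes on them. For generic $F$ they lie in no hyperplane of $\bbP(\fg)$, so the field is zero.

Finally, take $c_0,p_1,p_2$ real for the split real form of $\rG$, and take the collection of surfaces invariant under conjugation. The real conics in the family then form a split-conformal 4-manifold.
\end{proof}

\subsection{Balanced surfaces of type D}

These are found by the factorization that Leznov and Saveliev use for the Toda equations \cite{LS}. Fix $R_0\in\fg$ with centralizer $\rG_0$. For integers $j$ put $\fg_j=\ker(\ad R_0-j)$, and let $U_\pm=\exp\bigoplus_{j>0}\fg_{\pm j}$.

\begin{prop}\label{P:Toda}
Let $n_\pm(z_\pm)$ be immersed curves through the identity in $U_\pm$, with $n_\pm^{-1}dn_\pm\in\fg_{\pm1}$. Factor $n_+^{-1}n_-=m_-m_0m_+\in U_-\rG_0U_+$. Then
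\[
R(z_+,z_-)=\Ad(n_+m_-)R_0
\]
parametrizes a balanced surface with $\ad R|_{\ft_R}$ not nilpotent. Locally, every such surface arises in this way.
\end{prop}

\begin{proof}
Put $g=n_+m_-=n_-m_+^{-1}m_0^{-1}$. By the first expression, $g^{-1}\partial g/\partial z_+$ has degrees at most $1$, with non-zero part in degree $1$. By the second, it has degrees at least $0$. So $\partial R/\partial z_+$ is an eigenvector of $\ad R$ with eigenvalue $1$. Similarly, $\partial R/\partial z_-$ has eigenvalue $-1$.

Conversely, scale $R$ so that $\ad R$ has eigenvalues $0,\pm1$ on $\ft_R$. The eigenvectors for $\pm1$ are tangent to the adjoint orbit. An $R$-component in $dR$ would rescale all eigenvalues of $\ad R$, so there is none. Hence $\exp(2\pi iR)$ is constant. We may write $R=\Ad_gR_0$, with $g$ in the centralizer of this element and $g^{-1}dg\in\fg_{-1}+\fg_0+\fg_1$. The components of degree $\pm1$ each have rank one.

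That centralizer has Lie algebra $\bigoplus_j\fg_j$. So there are unique $n_\pm\in U_\pm$ with $g\in n_\pm U_\mp\rG_0$. These maps have rank one, satisfy $n_\pm^{-1}dn_\pm\in\fg_{\pm1}$, and recover $R$ by the stated formula.
\end{proof}

\subsection{Examples}

The model $\mathsf{M9}$ of \cite{NST} is the congruence $\mathsf C_4'$. For orbit congruences we use the $\mathrm{SL}_3$-invariant chart of \cite{BLN}. It consists of pairs $(\mathbf q,\mathbf p)\in\bbC^3\times(\bbC^3)^*$ with $\mathbf p\cdot\mathbf q=1$. Put $\Omega=d\mathbf p-\mathbf q\times d\mathbf q$. Then $\cD=\{\Omega=0\}$ and $\cH=\{\Omega\in\bbC\mathbf p\}$.

\begin{example}\label{X:D}
Let $R_0=\frac13\mathrm{diag}(1,1,-2)$. Then $U_\pm\cong\bbC^2$, and $n_\pm$ are arbitrary plane curves.

At $\mathbf q=\mathbf p=(1,0,0)$, the field $R_0$ lies in $\cH\setminus\cD$, and the matrices $E_{13},E_{31}$ span $TQ/\cH$. Curves with these tangents give the congruence with leaves $(z\mathbf q,z^{-1}\mathbf p)$. This is the twistor fibration of the dancing metric \cite{BLN}.

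At $\mathbf q=(1,0,1)$, $\mathbf p=(0,-1,1)$, the form $\Omega$ takes the values $\frac23\mathbf p$, $(1,0,0)$, $(-1,1,0)$ on $R_0,E_{23},E_{31}$. So any two plane curves with tangents $E_{23},E_{31}$ give a solution of type D. Its twistor fibres develop onto rational quartics.
\end{example}

\begin{example}
Let $\Sigma$ consist of the classes of $\lambda\,\mathrm{diag}(1,1,-2)+N$, with $N$ non-zero and nilpotent in the upper left $\fsl_2$. This surface is balanced, with $\ad R|_{\ft_R}$ nilpotent. Take $\lambda=-\frac94$, $N=E_{12}$, $\mathbf q=(0,1,1)$ and $\mathbf p=(\frac32,\frac59,\frac49)$. On $R$, $E_{12}$, $E_{11}-E_{22}$, the form $\Omega$ takes the independent values $-\frac94\mathbf p$, $(0,-\frac52,1)$, $(-\frac52,\frac59,0)$. This gives a solution of type N whose twistor fibres develop onto transcendental curves.
\end{example}

\begin{thebibliography}{99}
\bibitem{AN} D. An, P. Nurowski, \emph{Twistor space for rolling bodies}, Comm. Math. Phys. \textbf{326} (2014), 393--414.
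\bibitem{BLN} G. Bor, L. Hern\'andez Lamoneda, P. Nurowski, \emph{The dancing metric, $G_2$-symmetry and projective rolling}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4433--4481.
\bibitem{BMN} G. Bor, O. Makhmali, P. Nurowski, \emph{Para-K\"ahler-Einstein 4-manifolds and non-integrable twistor distributions}, arXiv:2009.05975.
\bibitem{BM} G. Bor, R. Montgomery, \emph{$G_2$ and the rolling distribution}, Enseign. Math. \textbf{55} (2009), 157--196.
\bibitem{Car} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{27} (1910), 109--192.
\bibitem{DS} V. G. Drinfeld, V. V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.
\bibitem{HT} J.-M. Hwang, D. The, \emph{Symmetries of $(2,3,5)$-distributions and associated Legendrian cone structures}, arXiv:2408.11459.
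\bibitem{LeB} C. LeBrun, \emph{Spaces of complex null geodesics in complex-Riemannian geometry}, Trans. Amer. Math. Soc. \textbf{278} (1983), 209--231.
\bibitem{LS} A. N. Leznov, M. V. Saveliev, \emph{Group-theoretical methods for integration of nonlinear dynamical systems}, Birkh\"auser, 1992.
\bibitem{NST} P. Nurowski, K. Sagerschnig, D. The, \emph{Conformal structures with $G_2$-symmetric twistor distribution}, arXiv:2411.01936.
\bibitem{PR} R. Penrose, W. Rindler, \emph{Spinors and space-time}, Vol. 2, Cambridge University Press, 1986.
\bibitem{Zel} I. Zelenko, \emph{Fundamental form and Cartan's tensor of $(2,5)$-distributions coincide}, arXiv:math/0402195.
\end{thebibliography}

\end{document}
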